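# Constraining long-lived particles with mixed decays from published benchmark limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for long-lived particles are mostly published for benchmarks in which both particles decay in the same way. Applying them to other models requires either a simulation or the loss of all events with mixed decays. We derive lower bounds on the mixed-decay efficiencies of displaced lepton and displaced vertex searches from the benchmark results alone. We also show how to combine a published limit with an empty signal region without knowing its likelihood. We apply these results to the two scalar models of Desai et al., at a lifetime of 0.1 ns and under stated assumptions on the detector response. The limit on the bottom squark rises from 1.6 to 1.70 TeV. The $U(1)$-charged scalar is excluded up to 550 GeV for every ratio of its electron and muon couplings, and we show that the earlier value of 480 GeV cannot follow from the data used for it.

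## 1 Introduction

Long-lived particles (LLPs) are now a standard target at the Large Hadron Collider. Desai et al. [1] implemented several LLP searches in CheckMATE and applied them to two models. For a charged scalar decaying equally to $e\chi$ and $\mu\chi$, they quote limits of 480 GeV from displaced leptons and about 400 GeV from charged tracks. For a bottom squark decaying equally to $\mu c$ and $\nu s$, they obtain about 1.6 TeV.

The experiments have since gone further.

- ATLAS and CMS have searched for displaced leptons in much larger samples [2–4]. Degenerate left- and right-handed selectrons and smuons are excluded up to 740 and 830 GeV at 0.3 ns [4].
- The Run 2 search for a displaced vertex (DV) and a muon [5] has been repeated in Run 3 [6]. Its limit on top squarks that always decay to a muon rose from 1.7 to 1.85 TeV.
- Track-based searches have improved [7], and exclude stable, mostly right-handed staus below 615 GeV [8].

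The slepton and top squark limits in the first two items do not apply directly to the models of Ref. [1], where half of the events contain two different decays. Such events can be simulated with parametrised efficiencies [1, 9], but the errors can be large. At 0.1 ns, the DV+$\mu$ implementation of Ref. [1] finds 11.9 events where ATLAS finds 22.7.

Alternatively, one can rescale the experimental results, as in Fastlim and SModelS [10], or as Bernreuther et al. [11] did for scalars coupled to right-handed leptons. This keeps the accuracy of the full detector simulation but discards topologies without a published result. A branching ratio $B$ then costs a factor $B^2$. Applied to the strongest channels of Refs. [4, 6], this rule gives about 500 GeV and 1.60 TeV for the two models. We know of no stronger published limits on them from displaced decays.

Here we recover the mixed events through inequalities, with no simulation. Several ingredients are classical:

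- The relation $N_{e\mu}\simeq2\sqrt{N_{ee}N_{\mu\mu}}$ is familiar from flavour-symmetric background estimates. We control its error with the Pólya–Szegő inequality [12].
- The statistics of a single empty region is standard [13].
- Our lifetime bound applies the Neyman–Pearson argument [14]. Earlier lifetime extrapolations use simulated events or boost distributions [4, 15].

To our knowledge, the DV+$\mu$ inequality, the combination rule and the resulting limits are new.

Section 2 states the bounds and compares them with published simulations. Section 3 applies them to the two models, and section 4 discusses what remains open. Numerical inputs and proofs are given in the appendices.

## 2 Transfer of long-lived particle searches

Consider a pair of scalar LLPs with decay modes $a$ and $b$, of branching ratios $B$ and $1-B$. At fixed mass and lifetime, any selection has efficiency

$$\epsilon=B^2\epsilon_{aa}+2B(1-B)\,\epsilon_{ab}+(1-B)^2\epsilon_{bb},\tag{1}$$

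where $\epsilon_{ab}$ is averaged over the two assignments of the modes. We seek lower bounds on $\epsilon_{ab}$. Three approximations are used.

- **A1.** Benchmark efficiencies are unchanged between the published mass and the mass tested. They do not depend on the squark or jet flavour. In a binned fit, the signal has the benchmark shape.
- **A2.** Given the production event $z$, the two LLPs decay and are reconstructed independently. The decays of scalars are exactly independent, so this only neglects correlations in the detector.
- **A3.** Searches are Poisson counting experiments with one or more bins. Uncertainties on the signal normalisation are not propagated.

For $K\ge1$ we write

$$\kappa=\frac{2\sqrt K}{1+K}.$$

Our default is $K=4$, that is $\kappa=0.8$.

### 2.1 Displaced lepton searches

These searches require one lepton from each decay. Let $f_i^\ell(z)$ be the probability that LLP $i$, decaying to flavour $\ell$, gives an accepted lepton. As in the usual parametrisations, we take the event efficiency, including the trigger, to be the product of two such factors.

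Suppose that the ratio $f_i^e/f_i^\mu$ varies by at most a factor $K$ over $i$ and $z$. Then (appendix B)

$$\epsilon_{e\mu}\ \ge\ \kappa\,\sqrt{\epsilon_{ee}\,\epsilon_{\mu\mu}},\tag{2}$$

and the constant cannot be improved.

The $f_i^\ell$ are already averaged over decay times and angles. The two flavours may therefore have different overall efficiencies, cracks and impact parameter dependence. Only the variation of their ratio with the parent kinematics enters $K$.

Eq. (2) can be tested against the full CMS simulation. Table 1 of Ref. [3] lists the fractions $F$ of all $\tilde t\to b\ell$ events that enter the three flavour regions. The branching ratios cancel in $F_{e\mu}/(2\sqrt{F_{ee}F_{\mu\mu}})$, which is shown in table 1.

| $c\tau$ | 200 GeV | 1000 GeV | 1800 GeV |
|---|---|---|---|
| 0.1 cm | 1.26 | 0.98 | 0.98 |
| 1 cm | 1.32 | 0.99 | 0.99 |
| 10 cm | 1.27 | 0.98 | 1.00 |
| 100 cm | 1.8 | 1.3 | 0.95 |

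*Table 1: The ratio $\epsilon_{e\mu}/\sqrt{\epsilon_{ee}\epsilon_{\mu\mu}}$ computed from Ref. [3], for three top squark masses. In the last row, $F_{ee}$ is published to one digit only.*

All twelve entries lie well above 0.8, even where the $ee$ and $\mu\mu$ efficiencies differ by a factor of five or more. Larger values are expected at 200 GeV, because CMS uses a lower electron threshold in the $e\mu$ region.

### 2.2 Displaced vertex searches: DV + $\mu$

These searches [5, 6] require a muon and a vertex, which need not come from the same decay. This is the obstacle to transferring them. A benchmark event can pass even though neither decay would pass alone.

For LLP $i$ decaying to $\mu q$, let $w_i(z)$ be the probability of giving both an accepted muon and an accepted vertex. Let $a_i(z)$ and $b_i(z)$ be the probabilities of giving only the muon and only the vertex. We assume three conditions.

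1. The muon and vertex of one decay are not anticorrelated: $w_i\ge(w_i+a_i)(w_i+b_i)$. This is expected, since both need a displaced decay in the tracker and the muon track raises the vertex mass.
2. The odds $a_i/b_i$ of the two LLPs in an event differ by at most a factor $K$. This is expected because their transverse momenta are similar.
3. A mixed event whose muonic decay gives both objects passes the trigger and any missing momentum cut with probability at least $\theta$.

Let $w$ be the average of $(w_1+w_2)/2$ over production events. Then (appendix C)

$$\epsilon_{\mu\nu}\ge\theta w,\qquad 2w+g(w)\ge\epsilon_{\mu\mu},\qquad g(w)=\max_{0\le p\le w}\Big[\frac2\kappa\,p\,(1-\sqrt p)^2-p^2\Big].\tag{3}$$

For $K=1$ and $\epsilon_{\mu\mu}\le0.38$, the bound is attained.

Since $g(w)\le2w/\kappa$, the mixed efficiency is at least a fixed fraction of $\epsilon_{\mu\mu}$. The guaranteed yield is therefore linear in $B$ at small $B$, where the usual rule is quadratic. For $\kappa=0.8$ we shall use two consequences:

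$$w\ge\tfrac12(\epsilon_{\mu\mu}-0.12),\qquad\qquad \epsilon_{\mu\mu}\ge0.275\ \Rightarrow\ w\ge0.087.\tag{4}$$

In Run 2 the missing momentum is computed from the calorimeters, so it hardly changes when a muon is replaced by a neutrino. In the ATLAS cutflow reproduced in Ref. [1], 95% of events pass this requirement, and we take $\theta=0.9$.

Run 3 uses muon triggers, and we take $\theta=0.7$. For comparison, the Run 2 single-muon trigger efficiencies were about 68% in the barrel and 85% in the endcaps [16]. The new displaced-muon trigger ranges from 90% at small radius to 60% at 300 mm [4].

Ref. [1] provides a rough check. Its top squark efficiency at 1 ns is $14.0/64.2=0.218$, for which eqs. (1) and (3) guarantee $\epsilon\ge0.08$ at $B=1/2$. Its simulated bottom squark limit corresponds to $\epsilon\simeq0.16$. A margin is expected, since our bound ignores every vertex from the neutrino decay.

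### 2.3 Searches with empty signal regions

Suppose that search I excludes, at 95% CL, a signal with $S$ expected events in total. Its bins, backgrounds and observed counts may be unknown to us. Suppose also that an independent search II observes no events.

Consider a model that predicts $\xi$ times the excluded signal in search I and $s$ events in search II. The combination excludes it whenever (appendix D)

$$\xi+\frac sS\ \ge\ 1.\tag{5}$$

The rule holds for CL$_s$ limits, with the ordering specified in appendix D, and for Bayesian limits with a flat prior. It needs only an upper bound on $S$, and the number of produced pairs is always one.

We also use the standard inequality

$$\mathrm{CL}_s\ge e^{-s}\tag{6}$$

for a total signal of $s$ events. It is an equality when no events are observed. No exclusion is thus possible with fewer than $\ln20\simeq3.0$ signal events.

### 2.4 Change of lifetime

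Let $Q(x)=(1+x)e^{-x}$ and $P=1-Q$. Suppose that $\epsilon(\tau_0)\ge\epsilon_0$, and define $x,y$ by $P(x)=Q(y)=\epsilon_0$. For any selection on LLP pairs, at fixed mass and branching ratios (appendix E),

$$\epsilon(\tau)\ge P(x\tau_0/\tau)\quad(\tau\ge\tau_0),\qquad \epsilon(\tau)\ge Q(y\tau_0/\tau)\quad(\tau\le\tau_0).\tag{7}$$

These bounds do not rely on A1–A3. They are optimal in the absence of further information.

## 3 Performance in LLP scenarios

### 3.1 Electroweak LLP

The first model of Ref. [1] has a scalar $\phi$ with the gauge charges of a right-handed lepton. It is produced by the Drell–Yan process and decays to $\ell\chi$ through Yukawa couplings $y_e$ and $y_\mu$. The singlet mass, $m_\chi=10$ GeV, changes the lepton momentum by less than $10^{-3}$ at the masses considered. Pure $ee$ and $\mu\mu$ events are therefore those of the right-handed slepton benchmarks. Between 480 and 620 GeV, the 13 TeV cross section [17] is approximately

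$$\sigma_\phi=0.12\ \mathrm{fb}\times(550\ \mathrm{GeV}/m_\phi)^{4.8}.\tag{8}$$

**The earlier limit.** The value of 480 GeV in Ref. [1] is attributed to the CMS $e\mu$ searches with 19.7 fb$^{-1}$ at 8 TeV and 2.6 fb$^{-1}$ at 13 TeV [18]. At that mass $\sigma_\phi\simeq0.23$ fb. Even if we use this value at both energies, add the samples and assume perfect efficiency, the number of $e\mu$ events is only

$$\tfrac12\times0.23\times(19.7+2.6)=2.6 .$$

By eq. (6), this cannot be excluded. The true yield is much lower still, since the 8 TeV cross section is several times smaller. We have not identified the origin of the discrepancy.

**A new limit.** The ATLAS search [2] uses 139 fb$^{-1}$ and observes no events in any of its $ee$, $e\mu$ and $\mu\mu$ regions. At 0.1 ns it excludes $\tilde e_R$ up to 580 GeV and $\tilde\mu_R$ up to 550 GeV. By eq. (6), each benchmark yields at least 3.0 events at its limit.

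Put $R=\sigma_\phi(550)/\sigma_\phi(580)=1.29$ and $B=y_e^2/(y_e^2+y_\mu^2)$. Eqs. (1) and (2) give a total signal $s$ with

$$\frac{s}{3.0}\ \ge\ \Big(\frac{550\ \mathrm{GeV}}{m_\phi}\Big)^{4.8}\Big[RB^2+2\kappa\sqrt R\,B(1-B)+(1-B)^2\Big].\tag{9}$$

The model is excluded when the right-hand side reaches one. Minimising over $B$ shows that the bracket is at least $R(1-\kappa^2)/(1+R-2\kappa\sqrt R)$. The resulting limits are listed in table 2.

| Treatment of $e\mu$ events | $y_e=y_\mu$ | Any $y_e/y_\mu$ |
|---|---|---|
| Discarded | 490 | 488 |
| $K=9$ | 540 | 537 |
| $K=4$ | 553 | 548 |

*Table 2: Limits on $m_\phi$ in GeV at 0.1 ns. The experimental inputs are rounded to 10 GeV.*

We obtain a limit of **550 GeV for any ratio of the two couplings**, with little sensitivity to $K$. For equal couplings, this point has $y_\ell\simeq1.7\times10^{-8}$.

Eq. (7) extends the exclusion in lifetime. For equal couplings, eq. (9) gives $\epsilon_0=0.184$, so $x=0.78$ and $y=3.1$. At 480 GeV, exclusion requires $\epsilon\ge0.094$. Since $P(0.52)=0.096$ and $Q(3.9)=0.099$, this mass is excluded at least for $0.08\le\tau\le0.15$ ns.

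The newer search [4] should reach further. Treating its channels as empty dilepton regions would give 545 GeV without the $e\mu$ events and about 610 GeV with eq. (2). These two numbers are only estimates, because that analysis also uses single-electron and photon regions, to which this treatment does not apply.

### 3.2 Strongly-interacting LLP

In the second model, a right-handed bottom squark decays through $\lambda'_{223}$ to $\mu c$ or $\nu s$. The muon branching ratio is $B=1/2$. We keep $B$ free, which also covers long-lived scalar leptoquarks. We set $\tau=0.1$ ns and consider $1.35\le m\le1.70$ TeV.

The pair cross section falls by at least a factor $e$ every 0.19 TeV (appendix A). With

$$E=\exp\frac{1.70\ \mathrm{TeV}-m}{0.19\ \mathrm{TeV}},$$

we have $\sigma(m)/\sigma(1.70\ \mathrm{TeV})\ge E$ and $\sigma(m)/\sigma(1.85\ \mathrm{TeV})\ge2.20\,E$.

**Run 2.** Search II is the missing momentum region of Ref. [5], which is empty. At the published limit of 1.70 TeV, the 136 fb$^{-1}$ sample contains 10.9 pairs. We assign 3.0 accepted events to this point, so $\epsilon_{\mu\mu}=0.275$. This is conservative compared with the ATLAS cutflow at 1.4 TeV, which gives $22.7/64.2=0.354$. Eqs. (1), (3) and (4) then yield

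$$s\ge E\,\big[3.0B^2+1.70\,B(1-B)\big].\tag{10}$$

**Run 3.** Search I is Ref. [6], with its top squark limit of 1.85 TeV. We leave its benchmark efficiency $\epsilon_3\in(0,1]$ unknown. Its 164 fb$^{-1}$ contain fewer than 10 pairs at that mass, so $S\le10\,\epsilon_3$. The same equations give

$$\xi\ge2.20\,E\,\Big[B^2+0.7\,B(1-B)\Big(1-\frac{0.12}{\epsilon_3}\Big)\Big].\tag{11}$$

**Combination.** Adding the two contributions,

$$\xi+\frac sS\ \ge\ E\,\Big[2.20B^2+1.54\,B(1-B)+\frac{0.30B^2-0.015\,B(1-B)}{\epsilon_3}\Big].$$

For $B\ge0.1$ the last numerator is positive, so the worst case is $\epsilon_3=1$. By eq. (5), a mass in our range is excluded, whatever the value of $\epsilon_3$, if

$$m\le1.70\ \mathrm{TeV}+0.19\ \mathrm{TeV}\times\ln\big[2.50B^2+1.52\,B(1-B)\big].\tag{12}$$

At $B=1/2$ the bracket equals 1.005. The bottom squark is thus excluded up to **1.70 TeV**, where $\lambda'_{223}\simeq10^{-8}$. Lowering the Run 3 trigger probability to $\theta=0.6$ costs about 10 GeV. Table 3 shows that the gain over the $B^2$ rule grows as $B$ decreases.

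| $B$ | 1/2 | 1/3 | 0.2 | 0.1 |
|---|---|---|---|---|
| Mass limit [TeV] | 1.70 | 1.60 | 1.49 | 1.35 |
| Gain in excluded cross section | 1.8 | 2.5 | 3.9 | 7.4 |

*Table 3: Limits from eq. (12). The gain is relative to the $B^2$ rescaling of Ref. [6].*

The combination also improves the ATLAS top squark limit itself, for which eq. (3) is not needed. Here we extrapolate upwards in mass, so we use the steepest slope, a factor $e$ every 0.175 TeV. For $m\ge1.85$ TeV,

$$\xi+\frac sS\ge\big(1+0.30\,e^{-0.15/0.175}\big)\exp\frac{1.85\ \mathrm{TeV}-m}{0.175\ \mathrm{TeV}}.$$

The prefactor is 1.127, so the limit rises by at least 20 GeV, to 1.87 TeV.

These limits allow for the least favourable $\epsilon_3$. As an illustration, take an efficiency of 0.354 in both runs, $S=3$ and a slope of 0.18 TeV. The same calculation then gives 1.75 TeV for the bottom squark and 1.93 TeV for the top squark.

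## 4 Comments and Outlook

Published benchmark limits carry enough information to constrain mixed decays. For the two models of Ref. [1], we obtain 550 GeV and 1.70 TeV. Both exceed the values quoted there, as well as the $B^2$ rescaling of the strongest current channels.

The inequalities are proved under their stated hypotheses. The mass limits are conditional on A1–A3, on the conditions of sections 2.1 and 2.2, and on the inputs of appendix A. The lepton bound is well supported by the CMS efficiencies, while the vertex bound has only the rough check given above. A full simulation of the same data should give stronger limits.

We have not closed the gap at intermediate lifetimes identified in Ref. [1], and we add nothing to the charged track limits of Refs. [7, 8]. Our numbers refer to lifetimes near 0.1 ns, because eq. (7) weakens quickly away from its starting point. Eqs. (2), (3) and (5) are not tied to this lifetime and can be applied along the full experimental contours.

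By eq. (1), one extra benchmark at $B=1/2$ would fix the branching ratio dependence exactly once the pure modes are known. For DV+$\mu$ searches, it would already help to publish the fraction of signal events whose muon and vertex come from the same decay.

## A Numerical inputs

The cross sections below and in eq. (8) are rounded standard predictions [17, 19]. They, the Run 3 limit of 1.85 TeV and the trigger efficiencies of Ref. [16] are quoted from memory and have not been checked against the numerical tables. We therefore give consistency checks and sensitivities.

**Sleptons.** We use 0.091 and 0.048 fb for degenerate left- and right-handed sleptons of 740 and 830 GeV. These are consistent with the 0.059 fb given at 800 GeV in Refs. [2, 4]. The normalisation of eq. (8) cancels in table 2. Changing its exponent by 0.5 moves the $K=4$ entries by less than 2 GeV.

**Squarks.** At 13 TeV we use:

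| $m$ [TeV] | 1.4 | 1.6 | 1.7 | 1.8 | 1.9 |
|---|---|---|---|---|---|
| $\sigma$ [fb] | 0.473 | 0.142 | 0.080 | 0.045 | 0.026 |

The first entry reproduces the 64.2 events of the ATLAS cutflow.

Born-level scaling gives $\sigma_{13.6}(m)\simeq r^2\sigma_{13}(rm)$, with $r=13/13.6$. Between 1.7 and 1.9 TeV, the cross sections at the two energies then fall by a factor $e$ over about 0.177 and 0.185 TeV. They fall faster at lower masses. We bracket these slopes by 0.175 and 0.19 TeV and always use the less favourable one.

The same scaling gives $\sigma_{13.6}(1.85\ \mathrm{TeV})\simeq0.050$ fb, or 8.2 pairs, which we round up to 10. With the Run 2 efficiency, 8.2 pairs correspond to 2.9 accepted events. This is as expected at the limit of a nearly background-free search. A shift $\delta$ in the Run 3 limit moves eq. (12) by about $0.9\,\delta$.

## B Derivation details: displaced leptons

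Let $\rho_i=f_i^e/f_i^\mu$, so that $\rho_i\in[c,Kc]$ for some $c>0$. Let $\langle\cdot\rangle$ be the normalised average over production events weighted by $f_1^\mu f_2^\mu$. With $h=\sqrt{\rho_1\rho_2}$,

$$\epsilon_{ee}=\epsilon_{\mu\mu}\langle h^2\rangle,\qquad \epsilon_{e\mu}=\epsilon_{\mu\mu}\Big\langle\frac{\rho_1+\rho_2}2\Big\rangle\ge\epsilon_{\mu\mu}\langle h\rangle .$$

Since $h\in[c,Kc]$, we have $(h-c)(Kc-h)\ge0$. Averaging gives

$$(1+K)\,c\,\langle h\rangle\ \ge\ \langle h^2\rangle+Kc^2\ \ge\ 2c\sqrt{K\langle h^2\rangle}.$$

Hence $\langle h\rangle\ge\kappa\sqrt{\langle h^2\rangle}$, which is eq. (2). Equality holds if $\rho_1=\rho_2$ equals $Kc$ with weight $1/(1+K)$ and $c$ otherwise.

## C Derivation details: displaced vertex and a muon

The first inequality in eq. (3) follows from condition 3, averaged over which LLP decays to the muon.

For the second, fix $z$. A benchmark event can pass only if one decay gives both objects, or if one gives only the muon and the other only the vertex. By A2,

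$$\epsilon_{\mu\mu}(z)\le w_1+w_2-w_1w_2+a_1b_2+a_2b_1.\tag{13}$$

Condition 1 and $a_i+b_i\ge2\sqrt{a_ib_i}$ imply $w_i\ge(w_i+\sqrt{a_ib_i})^2$. Thus

$$\sqrt{a_ib_i}\le\sqrt{w_i}\,(1-\sqrt{w_i}).$$

Condition 2 says that each of $a_1b_2$ and $a_2b_1$ is at most $K$ times the other. Therefore

$$a_1b_2+a_2b_1\le\big(K^{1/2}+K^{-1/2}\big)\sqrt{a_1b_1a_2b_2}=\frac2\kappa\sqrt{a_1b_1}\sqrt{a_2b_2}.$$

Set $p=\sqrt{w_1w_2}$ and $\bar w=(w_1+w_2)/2$, so that $p\le\bar w$. From $\sqrt{w_1}+\sqrt{w_2}\ge2\sqrt p$ we get $(1-\sqrt{w_1})(1-\sqrt{w_2})\le(1-\sqrt p)^2$. Eq. (13) becomes

$$\epsilon_{\mu\mu}(z)\le2\bar w+G(p)\le2\bar w+g(\bar w),\qquad G(p)=\frac2\kappa\,p(1-\sqrt p)^2-p^2 .$$

It remains to average over $z$. The derivative

$$G'(p)=\frac2\kappa(1-\sqrt p)(1-2\sqrt p)-2p$$

is positive at zero, decreasing on $[0,1/4]$ and negative on $[1/4,1]$. So $G$ is concave and increasing up to a unique maximum at some $p_*<1/4$. The function $g$ equals $G$ below $p_*$ and is constant above it, so it is concave and non-decreasing. Jensen's inequality now gives $\epsilon_{\mu\mu}\le2w+g(w)$.

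For $\kappa=0.8$, the maximum is at $\sqrt{p_*}=0.396$, where $G=0.1184<0.12$. Moreover $2w+g(w)$ is increasing and equals 0.2746 at $w=0.087$. This proves eq. (4).

To see that the bound is attained for $K=1$, let each muon and each vertex be found independently with probability $\sqrt w$. Let the neutrino decay give no vertex, and let the trigger accept all events. Then $\epsilon_{\mu\nu}=w$ and

$$\epsilon_{\mu\mu}=(2\sqrt w-w)^2=2w+G(w).$$

This saturates eq. (3) for $w\le p_*=0.146$, which covers $\epsilon_{\mu\mu}\le0.38$.

## D Derivation details: empty signal regions

Let search I have signals $\xi s_j$, with $\sum_js_j=S$, and backgrounds $\beta_j$. For any set $\mathcal R$ of outcomes,

$$e^{\xi S}\,\mathrm{Pr}_\xi(\mathcal R)=\sum_{n\in\mathcal R}\prod_j e^{-\beta_j}\frac{(\beta_j+\xi s_j)^{n_j}}{n_j!}.\tag{14}$$

This is a power series in $\xi$ with non-negative coefficients, and it remains one after averaging over uncertain backgrounds. In particular it is non-decreasing. Comparison with $\xi=0$ gives eq. (6).

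In proving eq. (5) we may take $\xi<1$, since otherwise search I alone excludes the model.

**CL$_s$ limits.** Let $\mathcal R$ contain the outcomes that are at most as signal-like as the observed one in the published test. Then $\mathrm{Pr}_1(\mathcal R)/\mathrm{Pr}_0(\mathcal R)\le0.05$. Order the joint outcomes first by the count in search II and then by the published statistic. As search II is empty,

$$\mathrm{CL}_s=e^{-s}\,\frac{\mathrm{Pr}_\xi(\mathcal R)}{\mathrm{Pr}_0(\mathcal R)}\le0.05\;e^{-s+(1-\xi)S},$$

by the monotonicity of eq. (14). This is at most 0.05 under eq. (5).

The ordering is chosen with the knowledge that search II is empty. The following version involves no such choice and gives the same condition.

**Bayesian limits.** Let $N$ be the total expected signal in both searches, with a flat prior. Let $u=\xi S/(\xi S+s)$ be the fraction that falls in search I. By eq. (14), the joint likelihood is proportional to

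$$e^{-N}\sum_kc_k(uN)^k,$$

with $c_k\ge0$ independent of $u$. The posterior is a mixture of the densities $N^ke^{-N}/k!$, with weights proportional to $c_k\,k!\,u^k$.

The probability $T_k$ that $N>S$ in component $k$ increases with $k$. Taking the covariance with respect to the mixture weights,

$$\frac{d}{d\ln u}\Pr(N>S)=\mathrm{Cov}(k,T_k)\ge0 .$$

At $u=1$ the posterior is that of search I alone, so $\Pr(N>S)\le0.05$. The same therefore holds for every $u\le1$. A model with $\xi S+s\ge S$ is thus excluded.

## E Derivation details: change of lifetime

The proper decay times $t_1,t_2$ are independent and exponentially distributed. Their sum $T$ has density $\pi_\tau(T)=Te^{-T/\tau}/\tau^2$ and distribution function $P(T/\tau)$. Given $T$, the ratio $t_1/T$ is uniform, and nothing else in the event depends on $\tau$. Hence

$$\epsilon(\tau)=\int_0^\infty A(T)\,\pi_\tau(T)\,dT,$$

for a function $0\le A\le1$ that is independent of $\tau$.

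For $\tau>\tau_0$, the ratio $L=\pi_\tau/\pi_{\tau_0}$ increases with $T$. Let $A_*$ equal one for $T<x\tau_0$ and zero otherwise. Then $(A-A_*)\,(L-L(x\tau_0))\ge0$ everywhere. Integrating against $\pi_{\tau_0}$ gives

$$\epsilon(\tau)-P(x\tau_0/\tau)\ \ge\ L(x\tau_0)\,\big[\epsilon(\tau_0)-\epsilon_0\big]\ \ge\ 0 .$$

For $\tau<\tau_0$, the ratio $L$ decreases. The same argument applies with threshold $y\tau_0$ and $A_*$ equal to one above it. In both cases $A=A_*$ attains the bound.
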